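# The optimal zero-free radius for trigonometric polynomials and equivariant maps on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantor, D'Amico, Frick and Myzelev proved a sharp theorem on roots of equivariant maps from the circle, and a non-sharp analogue on the $n$-torus. We extend their circle theorem sharply to every dimension. For $d\le n$ frequencies we show that the optimal radius is exactly $\sqrt d/4$. For their class of multivariate trigonometric polynomials we determine the optimal squared radius to within $1$, for all $n$ and $d$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$, and put $|x|^2=\sum_i\|x_i\|^2$ on $\mathbb T^n$. Balls are closed, and $n,d\ge1$. Write $\chi(t)=\exp(2\pi\sqrt{-1}\,t)$. A *$d$-term polynomial* is a function
$$f(x)=\operatorname{Re}\sum_{\lambda\in S}c_\lambda\,\chi(\lambda\cdot x),\qquad S\subset\mathbb Z^n\setminus\{0\},\quad |S|\le d .$$

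For a prime $p$, the group $G=(\mathbb Z/p)^n\subset\mathbb T^n$ acts by translation. Call $\gamma:\mathbb T^n\to V$ *admissible* if it is continuous and $G$-equivariant for some prime $p$, where $V$ is a real linear representation with $V^G=0$. We study three numbers.

- $\rho(n,d)$ is the least $r$ such that every $d$-term polynomial has a zero in every ball of radius $r$.
- $\rho_+(n,d)$ is the same quantity for spectra $S\subset\mathbb Z_{\ge0}^n$. This is the class considered in [2].
- $R(n,d)$ is the least $r$ such that every admissible $\gamma$ with $\dim V\le 2d$ has $0\in\operatorname{conv}\gamma(B)$ for some ball $B$ of radius $r$. Equivalently, every function $\langle a,\gamma\rangle$ has a zero in $B$.

We have $\rho_+\le\rho\le R$. Indeed, $\gamma=(\chi(\lambda\cdot x))_{\lambda\in S}$ is admissible for large $p$, and if a probability measure annihilates this $\gamma$, so do all its translates.

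### Previous results

Extending Babenko [1], Cantor, D'Amico, Frick and Myzelev [2] proved the following.

- **Circle** [2, Theorem 1.1]. If $\gamma:\mathbb T\to\mathbb R^{2d}$ is admissible, then $0$ is a convex combination of $d+1$ values of $\gamma$. Hence $0\in\operatorname{conv}\gamma(I)$ for an arc $I$ of length $d/(d+1)$.
- **Torus** [2, Theorems 1.2 and 5.2]. For $p\ge3$ and $2d\le p^n-3$, squared radius $\frac n4-\frac{p-1}{p^2}$ suffices. This holds for admissible $(\mathbb Z/p)^n$-equivariant maps to $\mathbb R^{2d}$, and for nonnegative spectra with no frequency divisible by $p$.

Kozma and Oravecz [7] obtained the radius $\sum_{\lambda\in S}1/(4|\lambda|_2)\le d/4$. Steinerberger [9] gave a variant that counts only distinct lengths $|\lambda|_2$. Both are strong when the frequencies are large. Ismoilov [6] proved sharp results for bounded degree on the circle and on spheres.

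Ismailov [5, §4] showed that for $f\not\equiv0$ the measure of $\{f>0\}$ is at least the maximal density of a subset of $\mathbb Z^n$ with no difference in $S$. Greedy selection gives density at least $1/(d+1)$. So his theorem implies the *volume bound*: a zero-free ball has volume at most $d/(d+1)$. This gives $\rho^2\le n/12+O(\sqrt{n\log 2d})$. Since $d/(d+1)\ge\frac12$, it cannot give less than $(1-o(1))n/12$.

### New results

A set $A\subset\mathbb T^n$ has *type* $(d_1,\dots,d_n)$ if $|A|\le 1+\sum d_i$ and, for each $i$, its $i$-th coordinate projection has at most $d_i+1$ points. Such a set lies in a box with side lengths $d_i/(d_i+1)$.

**Theorem 1.** Let $\gamma:\mathbb T^n\to V$ be admissible with $\dim V\le2d$. There are integers $d_i\ge0$ with $\sum d_i\le d$, depending only on $V$, and a set $A$ of type $(d_1,\dots,d_n)$ with $0\in\operatorname{conv}\gamma(A)$. For every type there is an example in which no projection size and no side length can be reduced.

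The case $n=1$ is [2, Theorem 1.1]. For the radius, write $d=kn+b$ with $0\le b<n$, and put
$$m_j=\frac1{12}\Big(1-\frac1{(j+1)^2}\Big),\qquad \Phi=\Phi(n,d)=(n-b)\,m_k+b\,m_{k+1}.$$

**Theorem 2.** For all $n$ and $d$,
$$0\le\rho_+(n,d)^2-\Phi(n,d)\le\min\Big\{1,\ \frac{2n}d+\frac1{6n}\Big\},\qquad \rho_+(n,d)^2\le\frac n{12}+\frac1{6n}.$$

For example, $\rho_+(n,2n)^2=2n/27+O(1)$, whereas the squared radius in [2, Theorem 1.2] always exceeds $(n-1)/4$. No divisibility or size hypothesis is needed. The last bound is sharp for $n=1,2$ as $d\to\infty$, by Babenko's example.

**Theorem 3.**

(a) Always $R(n,d)\le\sqrt d/4$. If $d\le n$, then $\rho_+=\rho=R=\sqrt d/4$.

(b) Always $\Phi\le\rho^2\le R^2\le\Phi+\sqrt{n\log(d+1)/32}$. With (a), this gives $R^2\sim\rho^2\sim\Phi$ when $\log d=o(n)$.

(c) Always
$$\frac{n}{4e}(d+1)^{-1/n}\le\frac n4-R^2\le\frac n4-\rho^2\le\frac{3n}2(d+1)^{-1/n}.$$

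Part (c) increases the saving over $n/4$ in [2, Theorem 5.2] by a factor of order $n$, and shows that the new order is correct. For polynomials, the lower estimate in (c) already follows from the volume bound.

For arbitrary spectra of intermediate size we also find the order of the second term. It is of smaller order than in the volume bound whenever $\log d=o(n)$.

**Theorem 4.** There are absolute constants $c>0$ and $C\ge5$ such that, for $n\ge2$ and $n^C\le d\le e^n$,
$$c\sqrt{n\kappa}\le\rho(n,d)^2-\frac n{12}\le13\sqrt{n\kappa},\qquad \kappa=\frac{\log d}{\log(en/\log d)} .$$

We do not determine the exact radii for $d>n\ge2$, or the best constants in Theorems 3(c) and 4.

### Three elementary facts

Let $\ell$ be the affine function with $\ell(k)=m_k$ and $\ell(k+1)=m_{k+1}$. The sequence $(m_j)$ is increasing and concave, so $m_j\le\ell(j)$ for all integers $j\ge0$. If $\sum d_i\le d$, then
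$$\sum_i m_{d_i}\le\sum_i\ell(d_i)\le n\ell(d/n)=\Phi. \tag{1}$$

We also use the Fourier series
$$h(t):=\|t\|^2-\frac1{12}=\sum_{j\ge1}\frac{(-1)^j\cos2\pi jt}{\pi^2j^2}. \tag{2}$$

Finally, suppose a trigonometric polynomial $f\not\equiv0$ is nonnegative on a ball of radius $r$. Convolving it with the indicator of a ball of radius $\eta<r$ adds no frequencies and makes it positive on a ball of radius $r-\eta$. So nonnegative examples suffice for lower bounds.

## 2. Proof of Theorem 1

We combine an Euler class computation in the style of Fadell and Husseini [4] with a parametrization of step functions by spheres, as in the Hobby–Rice theorem.

The irreducible summands of $V$ are given by characters $\lambda\in\mathbb F_p^n\setminus\{0\}$. They are complex lines if $p$ is odd and real lines if $p=2$. Let $V_i$ be the sum of those for which the last nonzero entry of $\lambda$ is the $i$-th. Put $d_i=\lfloor\frac12\dim_{\mathbb R}V_i\rfloor$ and
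$$X=\prod_{i=1}^nS(\mathbb C^{d_i+1}).$$
The $i$-th factor of $G$ acts on the $i$-th unit sphere by scalars, so $G$ acts freely on $X$.

**Every continuous equivariant map $X\to V$ has a zero.** Such a map is a section of the bundle $X\times_GV$ over $X/G$, which is a product of lens spaces or projective spaces.

For odd $p$, let $y_i$ be the mod $p$ Chern class of the standard line bundle on the $i$-th factor. By the Künneth formula these classes generate a subring $\mathbb F_p[y_1,\dots,y_n]/(y_i^{d_i+1})$. For $p=2$ use the first Stiefel–Whitney classes, which generate $\mathbb F_2[y_1,\dots,y_n]/(y_i^{2d_i+2})$.

The mod $p$ Euler class of the bundle is the product, over the summands of $V$, of the forms $\sum_i\lambda_iy_i$. In the lexicographic order with $y_n>\dots>y_1$, its leading monomial is $\prod y_i^{a_i}$, where $a_i$ is the number of summands of $V_i$. For odd $p$ we have $a_i=d_i$, and for $p=2$ we have $a_i\le2d_i+1$. So the Euler class is nonzero, and every section vanishes somewhere.

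**The test map.** Given $z=(z_{ij})\in X$, for each $i$ cut $[0,1]$ into consecutive intervals of lengths $|z_{i0}|^2,\dots,|z_{id_i}|^2$. Let $\xi_i:[0,1]\to\mathbb T$ equal $\arg(z_{ij})/2\pi$ on the $j$-th interval. Let $\mu_z$ be the image of Lebesgue measure under $\xi=(\xi_1,\dots,\xi_n)$.

There are at most $\sum d_i$ cut points in all, so the support of $\mu_z$ has type $(d_1,\dots,d_n)$. If $z'\to z$, the step functions converge away from the cut points of $z$. Hence $z\mapsto\mu_z$ is weakly continuous. It is also equivariant. The map $z\mapsto\int\gamma\,d\mu_z$ therefore has a zero $z$, and we take $A=\operatorname{supp}\mu_z$.

**Sharpness.** Take an odd prime $p>\max d_i$ and $\gamma=(\chi(jx_i))_{i\le n,\,1\le j\le d_i}$. Suppose a probability measure annihilates $\gamma$. Its $i$-th marginal then integrates every trigonometric polynomial of degree at most $d_i$ exactly.

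This marginal cannot be supported on a set $E$ of at most $d_i$ points, as the polynomial $\prod_{a\in E}\sin^2\pi(t-a)$ shows. Nor can it be supported on an arc shorter than $d_i/(d_i+1)$. This follows from Babenko's polynomial, which is (3) below with $n=1$ and $q=d_i+1$. ∎

## 3. Three lemmas on the circle

**Lemma 5.** If $E\subset\mathbb T$ has at most $j+1$ points, there is a random $c\in\mathbb T$ with $\mathbb E\|a-c\|^2\le m_j$ for every $a\in E$.

*Proof.* The set $E$ cuts the circle into arcs with lengths $l_s$ and midpoints $u_s$. Let $c=u_s+\frac12$ with probability $l_s$. Cut the circle open at $a$. Then $\mathbb E\|a-c\|^2$ is the midpoint rule for $\int_0^1(t-\frac12)^2dt$, so it equals $\frac1{12}-\frac1{12}\sum l_s^3$. By convexity, $\sum l_s^3\ge(j+1)^{-2}$. ∎

The next lemma is a classical one-sided approximation of a Bernoulli function.

**Lemma 6.** There is a trigonometric polynomial $T_j$ of degree at most $j$ with $T_j(t)\le\|t\|^2$ and $\int T_j=m_j$.

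*Proof.* Put $v=\sin^2\pi t$. Then $\|t\|^2=U(v):=\pi^{-2}\arcsin^2\sqrt v$, and $U$ has a power series with nonnegative coefficients. For $0\le s\le j$ let $t_s=\frac{2s-j}{2(j+1)}$ and $v_s=\sin^2\pi t_s<1$. Each nonzero value occurs exactly twice among the $v_s$.

Let $P$ be the Hermite interpolant of $U$, of degree at most $j$, at this multiset. For $0\le v<1$ there is $\theta\in[0,1)$ with
$$U(v)-P(v)=\frac{U^{(j+1)}(\theta)}{(j+1)!}\prod_s(v-v_s)\ge0.$$
Set $T_j(t)=P(\sin^2\pi t)$. Its mean equals its average over the $j+1$ equally spaced points $t_s$, which is $\frac1{j+1}\sum t_s^2=m_j$. ∎

We use the following theorem of Wang and Wang [11].

> Suppose a distribution has a monotone density on $[0,a]$ and mean in $[a/N,\ a-a/N]$. Then there are $N$ random variables, each with this distribution, whose sum is almost surely constant.

**Lemma 7.** Let $\nu_1,\dots,\nu_s$, with $s\ge0$, be finitely supported probability measures on $\mathbb T$. There are jointly distributed $x_i\sim\nu_i$ and uniform $y_1,\dots,y_6\in\mathbb T$ such that $\sum_i\|x_i\|^2+\sum_l\|y_l\|^2$ is almost surely constant.

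*Proof.* If a nondecreasing and a nonincreasing function each have oscillation at most $\frac14$, so does their sum. Add the $x_i$ one at a time, coupling $\|x_i\|^2$ in the opposite order to the preceding partial sum. Then
$$W=\sum_i\big(\|x_i\|^2-\mathbb E\|x_i\|^2\big)$$
takes finitely many values, all in an interval of length $\frac14$. Since $\mathbb EW=0$, we have $|W|\le\frac14$.

For $|w|\le\frac14$ define
$$q_w(t)=(1+4w)\,t^{-1/2}-16w,\qquad 0<t\le\tfrac14 .$$
This function is nonincreasing, has $q_w(\frac14)=2-8w\ge0$, and has integral $1$. The corresponding mean is $\frac1{12}-\frac w6\in[\frac1{24},\frac18]$.

Conditionally on $W=w$, the Wang–Wang theorem provides $Y_1,\dots,Y_6$ with density $q_w$ and sum $\frac12-w$. Since $q_w$ is affine in $w$ and $\mathbb EW=0$, each $Y_l$ has unconditional density $t^{-1/2}$. So $y_l=\pm\sqrt{Y_l}$, with an independent fair sign, is uniform on $\mathbb T$. Finally, $W+\sum Y_l=\frac12$. ∎

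## 4. Proof of Theorem 2

**Lower bound.** Choose $d_i\in\{k,k+1\}$ with $\sum d_i=d$. The function
$$f(x)=\sum_i\big(m_{d_i}-T_{d_i}(x_i)\big)$$
is a $d$-term polynomial with nonnegative spectrum, and $f(x)\ge\Phi-|x|^2$. Hence $\rho_+^2\ge\Phi$.

For the upper bounds, fix $S\subset\mathbb Z_{\ge0}^n\setminus\{0\}$ with $|S|\le d$. It suffices to construct a random point $x$ with $|x|\le r$ almost surely and $\mathbb E\chi(\lambda\cdot x)=0$ for all $\lambda\in S$. Then $\mathbb Ef(c+x)=0$ for every $c$ and every $f$ with spectrum $S$. As balls are connected, $f$ has a zero in each ball of radius $r$.

Say that $\lambda$ *uses* the coordinate $i$ if $\lambda_i\ne0$.

**Diagonal blocks.** On a set $D$ of $a\ge1$ coordinates, take the random point $(t+\frac1a,t+\frac2a,\dots,t+\frac aa)$ with $t$ uniform. By (2), its squared norm is at most
$$\frac a{12}+a\sum_{j\ge1}\frac1{\pi^2a^2j^2}=\frac a{12}+\frac1{6a}.$$
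If $\lambda$ uses a coordinate of $D$, then $\sum_{i\in D}\lambda_i>0$, and so $\mathbb E\chi(\sum_{i\in D}\lambda_ix_i)=0$. Taking $a=n$ proves the last assertion of the theorem.

**A greedy partition.** Repeatedly pick a new coordinate $i$ that is used by as many of the remaining frequencies as possible. Let $S_i$ be the set of those frequencies, and delete them. After $n$ steps we have $S=\bigsqcup_iS_i$. Put $d_i=|S_i|$ and $I_j=\{i:d_i=j\}$. The partition has the following property.

$(*)$ *If $i\in I_j$ and $\lambda\in S_i$, then $\lambda$ uses no other coordinate of $I_j$.*

Indeed, suppose $\lambda$ uses another coordinate $i'\in I_j$. If $i'$ was picked before $i$, then $\lambda$ was already deleted. If $i'$ was picked later, then when $i$ was picked, $i'$ was used by $\lambda$ and by the $j$ elements of $S_{i'}$. This contradicts the choice of $i$.

**The random point.** Put $u=k+1$, and let $D_0$ be any set of $\min(n,u)$ coordinates. For $j\ge1$ let $J_j=I_j\setminus D_0$. Let $D$ be the union of $D_0$ and all $J_j$ with fewer than six elements. Choose the following blocks of coordinates independently.

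- On $D$, use a diagonal block.
- On $I_0\setminus D_0$, put $x_i=0$.
- On each $J_j$ with $|J_j|\ge6$, mark six coordinates. For each unmarked $i$, Theorem 1 on the circle gives a probability measure $\nu_i$ with at most $j+1$ atoms that annihilates $\chi(\lambda_it)$ for all $\lambda\in S_i$. By Lemma 5 we may translate it so that $\int\|t\|^2d\nu_i\le m_j$. Couple these coordinates by Lemma 7, with the marked coordinates uniform.

Let $\lambda\in S$. If $\lambda$ uses a coordinate of $D$, the diagonal block contributes a factor $0$ to $\mathbb E\chi(\lambda\cdot x)$. Otherwise $\lambda\in S_i$ for some $i$ in a block of the third kind. By $(*)$, that block contributes the factor $\mathbb E\chi(\lambda_ix_i)=0$.

**The radius.** Let $M$ consist of $D$ and all marked coordinates. Put $\varepsilon(t)=\max\{0,\frac1{12}-\ell(t)\}$, a nonincreasing function. On blocks of the third kind the squared norm equals its expectation. So by (1), almost surely
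$$|x|^2\le\sum_{i\notin M}m_{d_i}+\frac{|M|}{12}+\frac1{6|D|}\le\Phi+\sum_{i\in M}\varepsilon(d_i)+\frac1{6\min(n,u)} .$$

The slope of $\ell$ is $\frac{2u+1}{12u^2(u+1)^2}$. Therefore
$$\varepsilon(0)=\frac{3u+1}{12u(u+1)^2}\le\frac1{4u(u+1)},$$
and $\varepsilon$ vanishes beyond $\frac{u(3u+1)}{2u+1}\le\frac{3u}2$. It follows that $\sum_{j\ge1}\varepsilon(j)\le\int_0^\infty\varepsilon\le\frac3{16(u+1)}$.

The set $M\setminus D_0$ misses $I_0$ and has at most six elements in each $I_j$. Hence
$$|x|^2-\Phi\le u\,\varepsilon(0)+6\sum_{j\ge1}\varepsilon(j)+\frac1{6\min(n,u)}\le\frac{11}{8(u+1)}+\frac1{6\min(n,u)} .$$
This is less than $1$. Since $u>d/n$, it is also less than $\frac{2n}d+\frac1{6n}$. ∎

## 5. Proof of Theorem 3

By Theorem 1, to bound $R$ it suffices to enclose in a ball any set $A$ of type $(d_1,\dots,d_n)$ with $\sum d_i\le d$.

**(a)** Since $(j+1)^2\ge4j$, the box containing $A$ lies in a ball of squared radius
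$$\sum_i\frac{d_i^2}{4(d_i+1)^2}\le\sum_i\frac{d_i}{16}\le\frac d{16}.$$
For $d\le n$ we have $\Phi=d/16$, so the lower bound in Theorem 2 gives equality.

**(b)** Choose the coordinates of a centre $c$ independently, applying Lemma 5 to the projections of $A$. For $x\in A$, the quantity $|x-c|^2$ is a sum of $n$ independent variables in $[0,\frac14]$. Its mean is at most $\Phi$ by (1). Hoeffding's inequality gives
$$\Pr\big(|x-c|^2>\Phi+t\big)\le e^{-32t^2/n}.$$
Since $|A|\le d+1$, some centre works whenever $32t^2>n\log(d+1)$.

**(c)** Put $y_i=\frac12-\|x_i\|$. Then
$$\frac n4-|x|^2=\sum_i y_i(1-y_i)\ge\frac14\sum_i2y_i,$$
and under Haar measure the $2y_i$ are independent and uniform on $[0,1]$. So the complement of a ball of squared radius $\frac n4-\delta$ has volume at most $(4\delta)^n/n!<(4e\delta/n)^n$.

For $\delta=\frac n{4e}(d+1)^{-1/n}$ this volume is less than $1/(d+1)$. The balls centred at the points of $A$ therefore have a common point. This proves the first inequality.

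For the last inequality we use a construction of Yudin's type (compare [12]). For an integer $q\ge2$ let $a_j=\sin(\pi j/q)$ and $\psi(t)=|\sum_{j=1}^{q-1}a_j\chi(jt)|^2$. From $a_{j-1}+a_{j+1}=2\cos(\pi/q)a_j$ we get $\int\psi\cos2\pi t=\cos(\pi/q)\int\psi$. Hence
$$f(x)=\prod_{i}\psi(x_i)\cdot\sum_i\Big(\sin^2\pi x_i-\sin^2\frac\pi{2q}\Big) \tag{3}$$
has mean zero. Its frequencies lie in $[1-q,q-1]^n$.

We have $\sin\pi t\ge\pi t(1-t)$ on $[0,\frac12]$. So wherever $f<0$, Cauchy–Schwarz gives
$$\sum_i\|x_i\|(1-\|x_i\|)\le\frac1\pi\sum_i|\sin\pi x_i|<\frac n{2q}.$$
Thus $f\ge0$ on the ball of squared radius $\frac n4-\frac n{2q}$ about $(\frac12,\dots,\frac12)$.

Take the largest $q\ge1$ with $(2q-1)^n\le2d+1$. Then $\frac n4-\rho^2\le\frac n{2q}$, the cases $q\le2$ being trivial. Finally, $2q\ge\frac23(2q+1)>\frac23(d+1)^{1/n}$. ∎

**The conjecture in [2].** Let $\mathcal P_r$ be the space of probability measures supported in some ball of radius $r$. Let $r_{\rm top}$ be the supremum of those $r$ for which $\mathcal P_r$ maps continuously and $\mathbb T^n$-equivariantly to the unit sphere of a $2d$-dimensional representation with no nonzero fixed vector. The conjecture in [2, Remark 5.3], read with its evidently missing negation, predicts that $r_{\rm top}$ is the optimal zero-free radius.

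Normalizing $\mu\mapsto(\int\chi(\lambda\cdot x)\,d\mu)_{\lambda\in S}$ shows that $r_{\rm top}\ge\rho$. Conversely, at any radius for which the enclosures above hold, $z\mapsto\mu_z$ maps $X$ into $\mathcal P_r$. Section 2, with $p$ large, then excludes an equivariant map to the sphere. So the prediction holds exactly for $d\le n$, and asymptotically for $\log d=o(n)$.

## 6. Proof of Theorem 4

Put $H(x)=\sum_ih(x_i)=|x|^2-n/12$ and $L=\log d$. The function $\varphi(t)=t\log(en/t)$ is increasing on $(0,n]$. With $y=\log(en/L)\ge1$ we have $\varphi(\kappa)=L(y+\log y)/y$. Hence
$$L\le\varphi(\kappa)\le2L,\qquad C\le\kappa\le n .$$
Also, for $a\ge1$ and $at\le n$,
$$\varphi(at)\ge\frac{a}{1+\log a}\,\varphi(t). \tag{4}$$

### Upper bound

Call the number of nonzero entries of a frequency its *weight*.

**Lemma 8.** If all frequencies of a real trigonometric polynomial $P$ have weight at most $s$, where $s\ge1$, then $\int|HP|\le\sqrt{ns}\int|P|$.

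*Proof.* Write $h=\sum_{l\ge0}h_l$, where $h_l$ collects the terms of (2) in which $j$ is an odd multiple of $2^l$. Then $\|h_l\|_\infty\le4^{-l}/8$ and $h_l(t+2^{-l-1})=-h_l(t)$. Put $H_l=\sum_ih_l(x_i)$.

On each discrete cube $x+2^{-l-1}\{0,1\}^n$, the function $H_l$ is a linear form in $n$ independent signs, and $P$ has degree at most $s$. A function $g$ of degree at most $r$ on the cube satisfies
$$\|g\|_q\le(q-1)^{r/2}\|g\|_2\quad(q\ge2),\qquad\|g\|_2\le e^r\|g\|_1$$
by [8, Theorems 9.21 and 9.22]. Take $q=2s$, with conjugate exponent $q'$. On the cube,
$$\|H_l\|_q\le\sqrt{2sn}\,4^{-l}/8,\qquad\|P\|_{q'}\le\|P\|_1^{1-1/s}\|P\|_2^{1/s}\le e\|P\|_1 .$$
Apply Hölder's inequality, integrate over $x$, and sum over $l$. The resulting constant is $e\sqrt2/6<1$. ∎

We reduce to low weight by symmetrizing. A similar device appears for small-bias distributions on the discrete cube in [3].

Let $s=\lfloor40\kappa\rfloor$. For $s<j\le n$, (4) gives $\varphi(j)\ge8L$, and so
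$$2^j\binom nj\ge(2n/j)^j\ge e^{\varphi(j)/2}\ge d^4>64d^2. \tag{5}$$

Suppose a $d$-term polynomial $f$ is positive on the ball $B=\{H\le2\sqrt{ns}\}$. Normalize so that $\|f\|_2=1$, and let $a=\sum|\hat f|\le\sqrt{2d}$. The function $F=f\,(a-f)$ is nonnegative on $B$, has mean $-1$, and satisfies $\sum|\hat F|\le4d$.

Average $F$ over all signed permutations of the coordinates, which preserve $B$. Write the result as $P+Q$, where $P$ consists of the frequencies of weight at most $s$. A character of weight $j$ has an orbit of size at least $2^j\binom nj$. The $L^2$ norm of its average is the inverse square root of the orbit size. So (5) gives $\|Q\|_2<4d/(8d)=\frac12$.

On $B$, the negative part $P^-$ is at most $|Q|$. Lemma 8 gives $\int_{B^c}|P|\le\frac12\int|P|$. Therefore
$$\int P^-<\frac12+\frac12\int|P|.$$
But $\int P=-1$, so the two sides are equal. This contradiction proves $\rho^2-n/12\le2\sqrt{ns}\le13\sqrt{n\kappa}$.

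### Lower bound

The construction follows the pattern of Tietäväinen's covering radius bound [10]. Let $s$ be an integer with $1\le s\le n/100$, and put $N=\lceil40\sqrt{n/s}\,\rceil$. Let $g$ be the sum of the first $N$ terms of (2). Then
$$\|g\|_\infty\le\tfrac16,\qquad\sigma:=\|g\|_2\ge\tfrac1{14},\qquad\|g-h\|_\infty\le\tfrac1N .$$

Put $Y=\sum_ig(x_i)$, so that $|Y-H|\le\sqrt{ns}/40$. The functions
$$E_j=\binom nj^{-1/2}\sigma^{-j}\sum_{|I|=j}\prod_{i\in I}g(x_i)$$
are orthonormal. Expanding the products gives
$$\int YE_sE_{s-1}=\sigma\sqrt{s(n-s+1)},\qquad\int YE_j^2=\frac j{\sigma^2}\int g^3\ge-\frac j6 .$$
Hence
$$\tau:=\frac12\int Y(E_s+E_{s-1})^2\ge\sigma\sqrt{s(n-s+1)}-\frac s6\ge\frac{\sqrt{ns}}{20}.$$

The polynomial $(\tau-Y)(E_s+E_{s-1})^2$ is nonzero, has mean zero, and is nonnegative where $H\le\sqrt{ns}/40$. Its frequencies have weight at most $3s$ and entries of absolute value at most $3N$. Their number is at most
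$$\binom n{3s}(6N+1)^{3s}\le e^{C_1\varphi(s)}$$
for an absolute constant $C_1$.

By (4), there is an absolute constant $a\ge100$ with $C_1\varphi(\kappa/a)\le L$. Take $C=a$ and $s=\lfloor\kappa/a\rfloor$. Then $1\le s\le n/100$ and $s\ge\kappa/(2a)$, and the polynomial has at most $d$ terms. Thus $\rho^2-n/12\ge\sqrt{ns}/40\ge c\sqrt{n\kappa}$. ∎
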